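\documentclass[a4paper, reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsthm, amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\mathrm{div}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Ms}{\mathbb M^{3\times 3}_{sym}}
\newcommand{\MD}{\mathbb M^{3\times 3}_D}
\newcommand{\er}{\mathbf e_\rho}
\newcommand{\ep}{\mathbf e_\varphi}
\newcommand{\ez}{\mathbf e_z}
\newcommand{\TT}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\numberwithin{equation}{section}

\title{Unbounded stresses in three-dimensional perfect plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{74C05 (49N60, 74G40, 35L60)}
\keywords{Perfect plasticity, Hencky model, Tresca criterion, regularity of the stress, singular minimisers.}

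\begin{document}

\begin{abstract}
We prove that the stress in the three-dimensional Hencky model, with isotropic elasticity and Tresca yield criterion, can be unbounded at an interior point. The body is a ball, there are no applied forces, and the boundary displacement is Lipschitz.
\end{abstract}

\maketitle

\section{Introduction}

Weak solutions in perfect plasticity were constructed around 1980, in \cite{AG,T} for the static problem and in \cite{Su} for the evolution (see also \cite{DMDSM}). Mora \cite{Mo} proved that the weak static problem is exactly the relaxation of the classical one. Its displacement and plastic strain may be singular and non-unique. The stress is unique, and the regularity theory has concentrated on it. This paper concerns the most elementary question of that theory: \emph{is the stress locally bounded inside the body?}

To be specific, let $\Omega\subset\R^3$ be the body and let $w$ be a displacement prescribed on $\partial\Omega$. The Hencky model determines the displacement $u$, the elastic strain $e$, and the plastic strain $p$ by solving
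\begin{equation}\label{pb}
\min\Big\{\int_\Omega Q(e)\,dx+\int_\Omega H(p)\,dx:\ Eu=e+p,\ \ \tr p=0,\ \ u=w\text{ on }\partial\Omega\Big\},
\end{equation}
or its relaxation. Here $Eu$ is the symmetric part of $Du$, and $H$ is the support function of a compact convex set $K$ in the space $\MD$ of trace-free symmetric matrices. For an isotropic material with moduli $\mu_0,\kappa_0>0$ the elastic energy density and the stress are
\begin{equation}\label{hooke}
Q(e)=\mu_0|e_D|^2+\frac{\kappa_0}{2}(\tr e)^2,\qquad \sigma=\mathbb Ce:=2\mu_0e_D+\kappa_0(\tr e)I,
\end{equation}
where $e_D$ is the trace-free part of $e$. There are two classical choices of $K$: a ball (von Mises), and the set
\begin{equation}\label{tresca}
K=\{\tau\in\MD:\ \tau_{\max}-\tau_{\min}\le1\}
\end{equation}
(Tresca), where $\tau_{\max}$ and $\tau_{\min}$ are the extreme eigenvalues of $\tau$.

The stress satisfies $\Div\sigma=0$ and $\sigma_D\in K$. Thus $\sigma_D$ is bounded, while $\tr\sigma$ is controlled only through a singular integral of $\sigma_D$. This yields local $BMO$ bounds. Bul\'\i\v cek and Frehse \cite{BuF} proved such bounds up to the boundary in the von Mises case, and obtained estimates on the displacement that had previously required the assumption $\sigma\in L^\infty$. For the von Mises criterion the stress belongs to $W^{1,2}_{loc}$, by the work of Seregin \cite{Se} (see \cite{BeF,De} for the evolution), and it is regular in an open elastic zone \cite{FS}. Babadjian, Giacomini, and Mora \cite{BGM} extended the $W^{1,2}_{loc}$ estimate to all $C^2$ yield surfaces of positive curvature. None of these results decides whether $\sigma$ is bounded, or continuous, in the plastic zone. In the scalar planar model the answer is favourable: Babadjian and Francfort \cite{BaF} showed that the stress is locally Lipschitz in every convex open subset of that zone.

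We prove that in three dimensions the answer is negative. For the Tresca criterion and for arbitrary elastic moduli, there is a Lipschitz datum $w$ on the unit sphere whose stress satisfies
\begin{equation}\label{loglog}
\tfrac13\tr\sigma(x)=\e\log\log\frac1{|x|}+o(1)\qquad\text{as }x\to0,
\end{equation}
with $\e>0$ (Theorem~\ref{thm:main}). In particular, no minimising displacement is Lipschitz near the origin. The singularity is not caused by relaxation: the classical problem \eqref{pb} has a solution, with bounded plastic strain. Moreover, $\sigma\in W^{1,q}(\Omega)$ for all $q<3$, $\sigma$ is Lipschitz away from the origin up to the boundary, and $\sigma_D$ is uniformly as close as we wish to a constant uniaxial tension. We also exhibit a Prandtl--Reuss evolution, starting from the unstressed state and driven by a constant boundary velocity, whose stress converges exponentially fast to a field of the form \eqref{loglog}, up to a constant pressure (Theorem~\ref{thm:evol}).

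\medskip

Our stress has the form $\sigma=PI+(n\otimes n)_D$ with $|n|=1$. This is the regime introduced by Haar and von K\'arm\'an \cite{HK} and studied under axial symmetry by Shield \cite{Sh}. In it the equilibrium equations form a quasilinear hyperbolic system, with the axial coordinate $z$ in the role of time. Unbounded solutions of that system are classical: take $n=x/|x|$ and $P=-2\log|x|$. However, the corresponding flow $-x/|x|^3$ has a sink and does not have bounded deformation. To obtain a minimiser we need a wave that focuses at a point without forming a shock on either side of the focus, and a displacement that obeys the flow rule everywhere.

The idea for the stress (Theorem~\ref{thm:stress}) comes from the linearised problem, in which $P$ solves the planar wave equation. Its fundamental solution is positive, so a superharmonic datum $P_0$ on $\{z=0\}$ produces a pressure that decreases in $|z|$. The nonlinear counterpart of this property is $\Div n\ge0$ for $z\ge0$, and this inequality prevents shocks. We show that $\Div n$ satisfies a cooperative system, up to an error of second order. For $P_0=\e\log\log(1/\rho)$, where $\rho$ is the distance from the axis, one has $-\Delta P_0=\e^{-1}|\nabla P_0|^2$, which is enough to absorb the error.

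The displacement is built from two fields (Theorem~\ref{thm:kin}). The first is an explicit modification of Hill's ideal flow $\exp(P)n$, see \cite{Hi}. It obeys the flow rule if, roughly, the principal curvatures of the surfaces orthogonal to $n$ stay below $1/(3z)$. A Riccati inequality gives the bound $3/(10z)$, up to a small error. The second field accounts for the elastic change of volume. It is found by solving a linear hyperbolic system with $\rho$, instead of $z$, as the evolution variable.

Riccati equations along characteristics go back to Lax \cite{La}. For the radial Euler equations, invariant regions for derivatives were used in \cite{CEHS}, and self-similar flows that blow up without shocks were found in \cite{Je}. Singular minimisers of convex vectorial integrals are also well known, see for instance \cite{SY,MS}. In those examples the integrand is designed to fit the singular map, whereas here it is prescribed.

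\medskip

To our knowledge, this is the first example of an unbounded, or even discontinuous, stress at an interior point for one of the two classical three-dimensional models. The construction uses the corner of the Tresca set, and it extends to some strictly convex sets with a corner (Remark~\ref{rem:K}). It does not settle the von Mises case. We also do not claim that the boundary datum can be taken smoother than Lipschitz.

\section{Mathematical Preliminaries}\label{sec:prel}

We collect here the notation and the known facts that we need.
\medskip

\noindent{\bf The Tresca set.}
We write $\Ms$ for the space of symmetric matrices, with the euclidean product $\xi:\tau$. From now on $K$ is given by \eqref{tresca}. For a unit vector $n$ let $\Pi_n:=I-n\otimes n$ and
$$
\mathcal N(n):=\{\xi\in\MD:\ \Pi_n\xi n=0,\ \ \Pi_n\xi\Pi_n\le0\}.
$$
Every $\xi\in\mathcal N(n)$ can be written as $\sum_{i=1}^2\gamma_i(n\otimes n-m_i\otimes m_i)$, with $\gamma_i\ge0$ and $(m_1,m_2,n)$ orthonormal. Hence $\tau:\xi\le\gamma_1+\gamma_2$ for $\tau\in K$, with equality for $\tau=(n\otimes n)_D\in K$. Therefore
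\begin{equation}\label{normal}
H(\xi)=(n\otimes n)_D:\xi\qquad\text{for every }\xi\in\mathcal N(n).
\end{equation}

\noindent{\bf The weak formulation.}
Let $\Omega$ be a ball with outer normal $\nu$, and let $w\in W^{1,2}(\R^3;\R^3)$. The class $\mathcal A(w)$ consists of the triplets $(u,e,p)$, where $u$ has bounded deformation, $e\in L^2(\Omega;\Ms)$, and $p$ is a bounded $\MD$-valued measure on $\overline\Omega$, such that $Eu=e+p$ in $\Omega$ and $p=\mathrm{sym}((w-u)\otimes\nu)\mathcal H^2$ on $\partial\Omega$. The relaxed Hencky problem is to minimise
$$
\mathcal G(e,p):=\int_\Omega Q(e)\,dx+\int_{\overline\Omega}H\Big(\frac{dp}{d|p|}\Big)\,d|p|
$$
on $\mathcal A(w)$. We use the following fact, see \cite[Theorem~3.4 and the proof of Theorem~4.3]{Mo}.
\begin{itemize}
\item[(D)] For every $(u,e,p)\in\mathcal A(w)$ there are $(u_j,e_j,p_j)\in\mathcal A(w)$, with $u_j-w$ and $p_j$ smooth and compactly supported in $\Omega$, such that $e_j\to e$ in $L^2$ and $\mathcal G(e_j,p_j)\to\mathcal G(e,p)$.
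\end{itemize}
\medskip

\noindent{\bf The Haar--von K\'arm\'an system.}
Let $(\rho,\varphi,z)$ be cylindrical coordinates, with frame $(\er,\ep,\ez)$. The field $PI+(n\otimes n)_D$ is in equilibrium if
\begin{equation}\label{HK}
\nabla P+\Div(n\otimes n)=0,\qquad |n|=1.
\end{equation}
We assume $n_3>0$ and take $(P,n_1,n_2)$ as unknowns. Multiplying \eqref{HK} by $n$, $\partial n/\partial n_1$, and $\partial n/\partial n_2$, we get a symmetric system. Its symbol in the direction $\nu$ is the quadratic form
$$
(\dot P,\dot n)\mapsto(n\cdot\nu)(\dot P^2+|\dot n|^2)+2\dot P\,\dot n\cdot\nu,\qquad\dot n\perp n,
$$
which is positive definite when the angle between $n$ and $\nu$ is less than $\pi/4$. Thus, as long as $|n-\ez|\le1/5$, the horizontal sections and the lateral boundary of
$$
\TT_T:=\{0\le z\le T,\ \rho+2z\le\tfrac1{10}\},\qquad0<T<\tfrac1{20},
$$
are spacelike. The standard theory of symmetric hyperbolic systems (see \cite[Theorems~2.1 and~2.2]{Ma}, with the energy estimates performed on the sections of the cone) gives the following.
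\begin{itemize}
\item[(H)] Given smooth data $P=P_0$, $n=\ez$ on the base of the cone, \eqref{HK} has a unique smooth solution in $\TT_T$ for some $T>0$. If $T_*<1/20$ and the solution exists in $\TT_T$ for every $T<T_*$, with uniformly bounded $C^1$ norm and with $|n-\ez|\le1/10$, then it extends smoothly to $\TT_T$ for some $T>T_*$.
\end{itemize}
\medskip

\noindent{\bf Axisymmetric solutions.}
If $P_0$ is radial, by uniqueness the solution is invariant under the rotations and reflections that fix the axis pointwise. Hence $P=P(\rho,z)$ and
$$
n=\sin\eta\,\er+\cos\eta\,\ez,
$$
where $\eta=\eta(\rho,z)$ is smooth and odd in $\rho$. We set $m:=\cos\eta\,\er-\sin\eta\,\ez$ and
$$
c:=\partial_n\eta,\quad\kappa:=\partial_m\eta,\quad k:=\frac{\sin\eta}\rho,\quad h:=\frac{\cos\eta}\rho,\quad\lambda:=h+k,\quad\mu:=h-k.
$$
Then
\begin{equation}\label{frame}
Dn=\kappa\,m\otimes m+c\,m\otimes n+k\,\ep\otimes\ep,\qquad[\partial_n,\partial_m]=-c\,\partial_n-\kappa\,\partial_m,
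\end{equation}
and \eqref{HK} becomes
\begin{equation}\label{eq}
\partial_nP=-(\kappa+k),\qquad\partial_mP=-c.
\end{equation}

Let $D_\pm:=\partial_n\pm\partial_m$. We call the integral curves of $D_+$ \emph{outgoing} and those of $D_-$ \emph{incoming}. With
$$
X:=\kappa-c,\qquad Y:=\kappa+c
$$
we have $[D_-,D_+]=XD_--YD_+$ and, for $\rho>0$,
\begin{equation}\label{table}
\begin{aligned}
D_+\eta&=Y, & D_-\eta&=-X,\\
D_+P&=-Y-k, & D_-P&=-X-k,\\
D_+\rho&=\lambda\rho, & D_-\rho&=-\mu\rho,\\
D_+k&=hY-\lambda k, & D_-k&=-hX+\mu k,\\
D_+h&=-kY-\lambda h,\qquad & D_-h&=kX+\mu h.
\end{aligned}
\end{equation}
Applying the commutator to $\eta$ and to $P$, we obtain the Riccati equations
\begin{equation}\label{riccati}
D_+X=-X^2-G,\qquad D_-Y=-Y^2+G,\qquad G:=\tfrac12\lambda X+\tfrac12\mu Y-hk.
\end{equation}
The functions $X$, $Y$, and $k$ are smooth up to the axis, where $X=Y=k$.

\section{Two Existence Results}\label{sec:constr}

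In this section we construct smooth stresses, and matching displacement fields, with estimates that are uniform in a regularisation parameter $\delta\in(0,1/100)$. We set
$$
\mathcal D:=\{\rho+2|z|<\tfrac1{10}\},\qquad r:=\rho+|z|+\delta,\qquad a(r):=\frac\e{\log(1/r)}.
$$
In $\overline{\mathcal D}$ we have $r<1/9$. In this range $a$ is increasing, $a\le\e$, and $a(2r)\le2a(r)$. Throughout the section $C$ denotes an absolute constant, and $\e>0$ is smaller than a suitable absolute constant $\e_0$.

The first result provides the stress.

\begin{theorem}\label{thm:stress}
System \eqref{HK} has a smooth axisymmetric solution in $\mathcal D$, with $P$ even and $\eta$ odd in $z$, such that
\begin{equation}\label{est1}
\Big|P-\e\log\log\frac1r\Big|+|\eta|\le Ca(r),\qquad|\nabla P|+|Dn|\le\frac Cr.
\end{equation}
Moreover, for $z\ge0$ the functions $\kappa+k$, $Y$, and $k$ are nonnegative, and
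\begin{equation}\label{est2}
Y+k\le C\frac{a(r)}r,\qquad-C\frac{a(r)}r\le X\le\frac3{5\max\{\rho,z+\delta\}}.
\end{equation}
\end{theorem}

The proof rests on three identities. To state them we introduce
$$
S:=Y+k,\qquad W:=2\,\Div n=X+Y+2k,\qquad Z:=D_+Y+2hY-(Y^2+3kY+5k^2),
$$
and the operators
$$
\LL_+f:=D_+f+\big(\tfrac12h+W-2Y-\tfrac72k\big)f,\qquad\LL_-f:=D_-f-\big(\tfrac12\mu-3Y\big)f.
$$

\begin{lemma}\label{lem:id}
Every smooth axisymmetric solution of \eqref{HK} satisfies, for $\rho>0$,
\begin{gather}
D_-(\rho S)=-\rho\big(\tfrac12\mu W+Y^2+k^2\big),\label{id1}\\
\LL_+W=Z,\qquad\LL_-Z=bW-R,\label{id2}
\end{gather}
where
$$
b:=\tfrac14h^2+3hY+7hk-Y^2-\tfrac94k^2,\qquad R:=4k\big(4h(Y+k)+(Y+3k)(Y-k)\big).
$$
\end{lemma}

\begin{proof}
By \eqref{table} and \eqref{riccati} we have $D_-S=\mu S-\frac12\mu W-Y^2-k^2$, which is \eqref{id1}. The first identity in \eqref{id2} is the sum of
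\begin{align*}
D_+W+\tfrac12hW&=D_+Y+2hY-X^2-\tfrac12k(X-Y)-2k^2,\\
\big(W-2Y-\tfrac72k\big)W&=X^2-Y^2+\tfrac12kX-\tfrac72kY-3k^2.
\end{align*}
For the second one we write $D_-D_+Y=(D_++X)(G-Y^2)-YD_+Y$. The terms containing $X^2$ cancel, and we find
$$
D_-D_+Y=\big(\tfrac12\mu-3Y\big)D_+Y+\big(\mu Y-Y^2-hk-\tfrac34\lambda^2\big)X+\lambda\big(\tfrac52hk-\tfrac74\mu Y-\tfrac12Y^2\big).
$$
Furthermore,
\begin{align*}
D_-(2hY)&=(h\lambda+2kY)X+3h\mu Y-2hY^2-2h^2k,\\
D_-(Y^2+3kY+5k^2)&=(2Y+3k)(G-Y^2)+(3Y+10k)(\mu k-hX).
\end{align*}
Thus $D_+Y$ disappears from $\LL_-Z$, and the coefficient of $X$ is $b$. Substitute $X=W-Y-2k$. In the part that does not contain $W$, the terms with $h^2$ cancel, those linear in $h$ add up to $-16hk(Y+k)$, and the others add up to $-4k(Y^2+2kY-3k^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stress}]
Let $s:=(\rho^2+\delta^2)^{1/2}$. We solve \eqref{HK} with the data
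$$
P=\e\log\log(1/s),\qquad n=\ez\qquad\text{on }\{z=0\}.
$$
The argument has five steps.
\medskip

\noindent{\it Step 1: the data and the bootstrap assumption.}
On $\{z=0\}$ we have $s\le r\le\sqrt2s$ and
$$
\kappa=k=W=G=0,\qquad Y=-X=c=a(s)\rho/s^2.
$$
There $D_+Y=D_-Y+2\partial_\rho c=-c^2+2\partial_\rho c$. Since $sa'(s)=a(s)^2/\e$, this gives
$$
Z=\frac2\rho\partial_\rho(\rho c)-2c^2=\frac{4a(s)\delta^2}{s^4}+2\Big(\frac1\e-1\Big)\frac{a(s)^2\rho^2}{s^4},
$$
so that
\begin{equation}\label{Z0}
\frac{a(s)^2}{\e s^2}\le Z\le\frac{4a(s)}{s^2}\qquad\text{on }\{z=0\}.
\end{equation}

Assume that the solution is smooth in $\TT_T$ and satisfies
\begin{equation}\label{boot}
|Y|+|k|\le\e^{-1/3}a(r)/r\qquad\text{in }\TT_T.
\end{equation}
By (H) this is true for small $T$. It implies
\begin{equation}\label{small}
|\eta|\le2\e^{2/3},\qquad h\ge\frac1{2r},\qquad|Y|+|k|\le\frac{\e^{2/3}}r,\qquad\frac h4\le\frac\mu2-3Y\le h,\qquad0\le b\le h^2.
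\end{equation}
In particular, the slope $d\rho/dz$ of outgoing curves lies in $[\frac9{10},\frac{11}{10}]$, and that of incoming curves in $[-\frac{11}{10},-\frac9{10}]$. Followed backwards, both kinds of curves stay in $\TT_T$. An incoming curve starts on $\{z=0\}$, and $r$ varies along it by at most a factor $2$. An outgoing curve starts on $\{z=0\}$ or on the axis.
\medskip

\noindent{\it Step 2: positivity.}
We first observe that, if $W\ge0$ on an incoming curve, then $Z>0$ on it, and $Z\to+\infty$ if the curve reaches the axis. Indeed, let $Z_0$ be the initial value of $Z$ on the curve. By \eqref{Z0}--\eqref{small},
$$
|R|\le Ch\,\e^{-2/3}a(r)^2/r^2\le C\e^{1/3}hZ_0.
$$
As long as $Z\ge Z_0/2$, we deduce from \eqref{id2} that $D_-Z\ge\frac h4Z-|R|\ge\frac h8Z$. Hence $Z$ increases along the whole curve. It diverges at the axis, because $h\ge1/(2\rho)$.

We claim that $W>0$ for $z>0$. On $\{z=0\}$ we have $W=0$ and $\partial_zW=Z$, so the claim holds for small $z$ by \eqref{Z0}. If it fails, let $x_*$ be a zero of $W$ of least positive height. Then $W\ge0$ below $x_*$, and the observation applies to the incoming curve that ends at $x_*$. If $x_*$ is not on the axis, then $D_+W(x_*)=Z(x_*)>0$, so $W$ is negative just before $x_*$ on the outgoing curve. If $x_*$ is on the axis, then $W=O(\rho)$ on the incoming curve, by smoothness, so $Z=\LL_+W$ is bounded on it. Both cases are impossible. This proves the claim, and it follows that $Z>0$ wherever $\rho>0$.

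Since $Y^2+3kY+5k^2\ge0$, we now have $D_+Y+2hY>0$. Moreover, $Y\ge0$ on $\{z=0\}$, and $Y=W/4\ge0$ on the axis. Hence $Y\ge0$ along every outgoing curve. As $D_+\eta=Y$ and $\eta$ vanishes where these curves start, also $\eta\ge0$. To summarise, in $\TT_T$
\begin{equation}\label{signs}
W,\ Z,\ Y,\ k\ge0,\qquad X\ge-2S,\qquad R\ge4k(4hk-3k^2)\ge0.
\end{equation}

\noindent{\it Step 3: upper bounds away from the axis.}
We integrate \eqref{id1} over the incoming curve $\Gamma$ that ends at a given point. Since $\rho\mu\ge1/2$, and $\rho S\le a(r)$ on $\{z=0\}$, we obtain
\begin{equation}\label{flux}
\rho S+\int_\Gamma W\le Ca(r).
\end{equation}
If $\rho\ge r/10$ at the given point, the same holds on $\Gamma$. By \eqref{id2}, \eqref{small}, and \eqref{signs} we then have $D_-Z\le CZ/r+CW/r^2$ on $\Gamma$, which has length at most $Cr$. Gronwall's inequality, \eqref{Z0}, and \eqref{flux} yield
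\begin{equation}\label{outer}
S\le Ca(r)/r,\qquad Z\le Ca(r)/r^2\qquad\text{in }\TT_T\cap\{\rho\ge r/10\}.
\end{equation}

\noindent{\it Step 4: upper bounds near the axis.}
Fix $z_1\in(0,T]$, and set $\mathcal I:=\TT_{z_1}\cap\{\rho\le r/10\}$ and $a_1:=a(z_1+\delta)$. In $\mathcal I$ we have $a(r)\le2a_1$. We use the barriers
$$
\overline W:=\frac1r,\qquad\overline Z:=\frac h{2r}-\frac3{r^2},
$$
and we note that $\overline Z\ge1/r^2$ in $\mathcal I$. Since $D_+r=2\cos\eta$ and $D_-r=2\sin\eta$, it follows from \eqref{table}, \eqref{small}, and \eqref{signs} that
\begin{align*}
\LL_+\overline W&\ge\frac h{2r}-\frac2{r^2}-\frac{4S}r\ge\overline Z,\\
\LL_-\overline Z&=\frac{h\mu}{4r}+\frac{3\mu}{2r^2}+\frac{kX}{2r}+3Y\overline Z+\Big(\frac{12}{r^3}-\frac h{r^2}\Big)\sin\eta\\
&\ge\frac{h^2}{4r}+\Big(\frac32-C\e^{2/3}\Big)\frac h{r^2}\ge b\overline W.
\end{align*}
Let $\hat W:=Na_1\overline W-W$ and $\hat Z:=Na_1\overline Z-Z$. By \eqref{Z0} and \eqref{outer} we can fix an absolute constant $N$ such that $\hat Z>0$ at the points of $\mathcal I$ with $z=0$, $\rho>0$, and at those with $\rho=r/10$. These are the points where incoming curves enter $\mathcal I$. Moreover, $\hat W>0$ on $\{z=0\}$ and, since $R\ge0$,
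$$
\LL_+\hat W\ge\hat Z,\qquad\LL_-\hat Z\ge b\hat W\qquad\text{in }\mathcal I\cap\{\rho>0\}.
$$
As long as $\hat W\ge0$, the second inequality shows that $\hat Z$ is positive on incoming curves and diverges when they reach the axis. At a lowest zero of $\hat W$ in $\mathcal I$ the first inequality then gives the same contradictions as in Step~2, because outgoing curves stay in $\mathcal I$ when followed backwards. Hence $\hat W$ and $\hat Z$ are positive in $\mathcal I$. Since $z_1$ is arbitrary,
$$
W\le Ca(r)/r,\qquad Z\le Ch\,a(r)/r\qquad\text{in }\TT_T\cap\{\rho\le r/10\}.
$$

By \eqref{boot} we have $S^2\le2\e^{1/3}h\,a(r)/r$. Therefore, in the same region,
$$
D_+Y+2hY\le Ch\,a(r)/r.
$$
Consider the outgoing curve that ends at a point of this region. Its length is at most $C\rho$, and $r$ varies along it by at most a factor $2$. At its starting point $Y\le Ca(r)/r$, either by the choice of the data or because $Y=W/4$. The last inequality propagates this bound, with a larger absolute constant, along the curve. Integrating $D_+\eta=Y$ we then get $k\le Ca(r)/r$. Together with \eqref{outer}, this proves
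\begin{equation}\label{improved}
0\le S\le Ca(r)/r,\qquad0\le\eta\le Ca(r)\qquad\text{in }\TT_T.
\end{equation}

\noindent{\it Step 5: the bound on $X$ and conclusion.}
Let $\ell:=\max\{\rho,z+\delta\}\le r$. On $\{z=0\}$ we have $X\le0$, and on the axis $\ell X=\ell k\le C\e$. Suppose that $\ell X$ reaches the value $3/5$ on an outgoing curve. At the first such point, \eqref{riccati}, \eqref{signs}, \eqref{improved}, and $h\ge\cos\eta/\ell$ give
$$
D_+X\le-X^2-h\big(\tfrac12X-k\big)\le-\Big(\frac9{25}+\frac3{10}-C\e\Big)\frac1{\ell^2}.
$$
The left derivative of $\ell$ along the curve is at most $1+C\e$. So the left derivative of $\ell X$ is at most $(\frac35-\frac{33}{50}+C\e)/\ell<0$, a contradiction. With \eqref{signs} and \eqref{improved} this proves \eqref{est2} in $\TT_T$. The gradient bound in \eqref{est1} follows from \eqref{frame} and \eqref{eq}. The bound on $P$ follows by integrating $D_-(P-\eta)=-k$ along incoming curves, since $\e\log\log(1/r)$ changes by at most $Ca(r)$ when $r$ is replaced by the value of $s$ at the starting point.

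These estimates do not depend on $T$. For fixed $\delta$ they bound the $C^1$ norm of the solution, and for small $\e$ inequality \eqref{improved} is strictly stronger than \eqref{boot}. By (H) and continuity, the solution exists and satisfies \eqref{boot} for every $T<1/20$.

Finally, we extend $P$ evenly and $\eta$ oddly to $z<0$. This symmetry preserves \eqref{eq} and the data. The extension is smooth, because by uniqueness it agrees near $\{z=0\}$ with the local solution of the two-sided Cauchy problem.
\end{proof}

The functions $\kappa$ and $k$ are odd in $z$, and $c$ is even. Thus $X(\rho,-z)=-Y(\rho,z)$, and in the whole of $\mathcal D$ we have
\begin{equation}\label{both}
-C\e\le\rho X\le\tfrac35,\qquad-C\e\le-\rho Y\le\tfrac35,\qquad|\rho\lambda-1|+|\rho\mu-1|\le C\e.
\end{equation}

The second result provides the two fields from which the displacement is built. Let $B$ be the ball of radius $1/60$ centred at the origin.

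\begin{theorem}\label{thm:kin}
Let $(P,n)$ be as in Theorem~\ref{thm:stress}. There exist $v,y\in W^{1,\infty}(B;\R^3)$, with norms at most $C$, such that
\begin{equation}\label{v}
\Div v=0,\qquad\Pi_n(Ev)n=0,\qquad-\tfrac{11}{10}\Pi_n\le\Pi_n(Ev)\Pi_n\le-\tfrac1{11}\Pi_n
\end{equation}
in $B$, and such that $g:=Px+y$ satisfies
\begin{equation}\label{g}
\Div g=3P,\qquad\Pi_n(Eg)n=0
\end{equation}
in $B\cap\{\rho>\delta\}$.
\end{theorem}

\begin{proof}
We argue in three steps.
\medskip

\noindent{\it Step 1: the field $v$.}
The second equation in \eqref{eq} says that $\exp(-P)n$ is curl-free. Since $n=\ez$ on $\{z=0\}$, we can write $\exp(-P)n=\nabla\Phi$ in $\mathcal D$, with $\Phi=0$ on $\{z=0\}$. Set
$$
\psi:=\exp(P)\Phi,\qquad v:=3\psi n-x.
$$
Then $\partial_n\psi=1-(\kappa+k)\psi$ and $\partial_m\psi=-c\psi$. By \eqref{frame},
\begin{equation}\label{Ev}
Ev=(1-3\psi\kappa)(n\otimes n-m\otimes m)+(1-3\psi k)(n\otimes n-\ep\otimes\ep).
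\end{equation}
A point at height $z\ge0$ is joined to $\{z=0\}$ by an integral curve of $n$ of length at most $(1+C\e)z$. On this curve $\partial_n\Phi=\exp(-P)$ is nondecreasing, because $\kappa+k\ge0$. Hence $0\le\psi\le(1+C\e)z$. Since $\kappa=(X+Y)/2$, estimate \eqref{est2} gives
$$
-C\e\le3\psi\kappa\le\tfrac9{10}+C\e,\qquad0\le3\psi k\le C\e,\qquad|\psi c|\le C.
$$
The same holds for $z<0$, as $\psi$ is odd in $z$. This proves \eqref{v} and the bound on $v$.
\medskip

\noindent{\it Step 2: construction of $y$.}
We look for $y=\alpha n+\beta m$, with $\alpha$ and $\beta$ depending on $(\rho,z)$. Conditions \eqref{g} become
\begin{align*}
\partial_n\alpha+\partial_m\beta+(\kappa+k)\alpha+(h-c)\beta&=f_1:=-x\cdot\nabla P,\\
\partial_m\alpha+\partial_n\beta+c\alpha-\kappa\beta&=f_2:=-(x\cdot n)\partial_mP-(x\cdot m)\partial_nP.
\end{align*}
By \eqref{est1} we have $|f_1|+|f_2|\le C$. We now parametrise the characteristic curves by $\rho$, so that $D_+=\lambda\rho\frac d{d\rho}$ and $D_-=-\mu\rho\frac d{d\rho}$. A prime denotes $\frac d{d\rho}$, taken along outgoing curves for quantities with index $+$ and along incoming curves for those with index $-$. In terms of $A_\pm:=\beta\pm\alpha$ the system reads
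\begin{equation}\label{Apm}
\begin{aligned}
\rho A_+'+\tfrac12A_+&=\lambda^{-1}\big(f_1+f_2-(\tfrac12\mu-Y)A_-\big),\\
\rho A_-'+\tfrac12A_-&=\mu^{-1}\big(f_1-f_2-(\tfrac12\lambda+X)A_+\big).
\end{aligned}
\end{equation}
This is a linear strictly hyperbolic system with smooth coefficients in the triangle
$$
\Delta:=\{(\rho,z):\ \rho\ge\delta,\ 2\rho+|z|\le\tfrac1{25}\}.
$$
The triangle covers $B\cap\{\rho\ge\delta\}$, and it is a domain of determinacy for its side $\{\rho=\delta\}$. Let $A_\pm$ be the smooth solution that vanishes on this side, and let $N_1$ be the maximum of $|A_+|/\rho$ and $|A_-|/\rho$ over $\Delta$. By \eqref{both} the coefficients of $A_\mp$ on the right of \eqref{Apm} have modulus at most $\frac{11}{10}+C\e\le\frac65$. Hence
$$
|(\rho^{1/2}A_\pm)'|\le\big(\tfrac65N_1+C\big)\rho^{1/2}.
$$
Integration gives $N_1\le\frac45N_1+C$. Therefore $|y|\le C\rho$ in $\Delta$.
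\medskip

\noindent{\it Step 3: the Lipschitz bound for $y$.}
By \eqref{g} we can write
$$
\partial_ng=(P+d_0)n+\omega m,\qquad\partial_mg=(P+d_1)m-\omega n,\qquad g\cdot\er=(P+d_2)\rho,
$$
with $d_0+d_1+d_2=0$. The functions $d_0$, $d_1$, $d_2$, $\pm\omega$ are the nontrivial entries of
$$
Dg-PI=x\otimes\nabla P+Dy
$$
in the frame $(n,m,\ep)$. As $|x||\nabla P|\le C$, it suffices to bound them. By Step~2 we already know that $|d_2|=|y\cdot\er|/\rho\le C$.

We apply the commutator in \eqref{frame} to $g$, and we differentiate $g\cdot\er/\rho$. This gives
\begin{align*}
\partial_n(P+d_1)-\partial_m\omega&=\kappa(d_0-d_1),&\partial_m(P+d_0)+\partial_n\omega&=c(d_0-d_1),\\
\partial_n(P+d_2)&=k(d_0-d_2)+h\omega,&\partial_m(P+d_2)&=h(d_1-d_2)-k\omega.
\end{align*}
Set $\zeta_\pm:=d_1+\frac12d_2\mp\omega$, so that $d_1-d_0=\zeta_++\zeta_-$. Add half of each equation in the second line to the one above it, and take the difference and the sum of the results. We obtain
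\begin{align*}
\rho\zeta_+'+\tfrac12\zeta_++\frac X\lambda(\zeta_++\zeta_-)&=\lambda^{-1}\big(\tfrac34\mu d_2-\tfrac32D_-P\big),\\
\rho\zeta_-'+\tfrac12\zeta_--\frac Y\mu(\zeta_++\zeta_-)&=\mu^{-1}\big(\tfrac34\lambda d_2+\tfrac32D_+P\big).
\end{align*}
By \eqref{est1} and \eqref{both} the right-hand sides are bounded by $C$, while $X/\lambda\ge-C\e$ and $-Y/\mu\ge-C\e$.

Let $N_2$ be the maximum of $|\zeta_+|$ and $|\zeta_-|$ over $\Delta$. On $\{\rho=\delta\}$ we have $A_\pm=\partial_zA_\pm=0$, so \eqref{Apm} gives $|Dy|\le C$ and hence $|\zeta_\pm|\le C$ there. Suppose that $N_2$ is attained at a point with $\rho>\delta$, say $\zeta_+=N_2$; the other cases are identical. At that point $\zeta_+'\ge0$ and $0\le\zeta_++\zeta_-\le2N_2$, so that $(\frac12-C\e)N_2\le C$. Thus $|Dy|\le C$ in $\Delta$. We conclude by setting $y=0$ for $\rho<\delta$.
\end{proof}

\section{The Blow-up Result}\label{sec:main}

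We now let $\delta\to0$ in the results of Section~\ref{sec:constr} and obtain the main theorem.

\begin{theorem}\label{thm:main}
Let $\Omega$ be the unit ball of $\R^3$. Let $Q$ and $\mathbb C$ be given by \eqref{hooke}, with $\mu_0,\kappa_0>0$, and let $K$ be the Tresca set \eqref{tresca}. For every $\e\in(0,\e_0)$ there exists a Lipschitz map $w:\R^3\to\R^3$, with compact support, such that the following holds.
\begin{itemize}
\item[(i)] There is a minimiser $(u,e,p)$ of $\mathcal G$ on $\mathcal A(w)$ with $u=w$ on $\partial\Omega$, $p\in L^\infty(\Omega;\MD)$, and $u\in W^{1,q}(\Omega;\R^3)$ for every $q<\infty$. In particular, it solves \eqref{pb}.
\item[(ii)] Every minimiser has the same stress $\sigma=\mathbb Ce$, and
$$
\tfrac13\tr\sigma(x)=\e\log\log\frac1{|x|}+o(1)\qquad\text{as }x\to0.
$$
\item[(iii)] The deviator $\sigma_D$ is continuous, with $|\sigma_D-(\ez\otimes\ez)_D|\le C\e$. The stress is locally Lipschitz in $\overline\Omega\setminus\{0\}$, with $|\nabla\sigma(x)|\le C/|x|$, and it belongs to $W^{1,q}(\Omega;\Ms)$ for every $q<3$.
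\end{itemize}
\end{theorem}

\begin{proof}
The problem and the form of the conclusions are invariant under dilations, so we may replace $\Omega$ by the ball $B$.

Denote by $P_\delta$, $n_\delta$, $v_\delta$, $g_\delta$ the fields of Theorems~\ref{thm:stress} and~\ref{thm:kin}. By \eqref{est1}, along a sequence $\delta\to0$ the pair $(P_\delta,n_\delta)$ converges to some $(P,n)$ locally uniformly in $\overline B\setminus\{0\}$, and weakly in $W^{1,q}(B)$ for $1<q<3$. The limit satisfies \eqref{est1} with $r=\rho+|z|$, which lies between $|x|$ and $\sqrt2|x|$. Hence
$$
\sigma:=PI+(n\otimes n)_D
$$
has the asymptotic behaviour in (ii) and satisfies (iii). Moreover, $\sigma_D\in K$, and $\Div\sigma=0$ in the sense of distributions in the whole of $B$.

Up to a subsequence, $v_\delta\rightharpoonup v$ weakly$^*$ in $W^{1,\infty}$, $g_\delta\rightharpoonup g$ weakly in $W^{1,2}$, and $Dg_\delta-P_\delta I\rightharpoonup Dg-PI$ weakly$^*$ in $L^\infty$. Since $n_\delta\to n$ boundedly and almost everywhere, \eqref{v} and \eqref{g} hold for the limits almost everywhere in $B$. For $\Lambda>0$ define
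$$
u:=\frac1{3\kappa_0}g+\Lambda v,\qquad e:=\mathbb C^{-1}\sigma=\frac P{3\kappa_0}I+\frac1{2\mu_0}(n\otimes n)_D,
$$
and
$$
p:=Eu-e=\frac1{3\kappa_0}(Eg-PI)-\frac1{2\mu_0}(n\otimes n)_D+\Lambda Ev.
$$
Each of the last three terms is bounded, is trace-free, and has $n$ as an eigenvector. By the last condition in \eqref{v} we can fix $\Lambda$ so large that $p\in\mathcal N(n)$ almost everywhere. Then \eqref{normal} gives
\begin{equation}\label{flow}
H(p)=\sigma:p\qquad\text{a.e.\ in }B.
\end{equation}
Since $Du-\frac P{3\kappa_0}I$ is bounded, $u$ belongs to $W^{1,q}$ for all $q<\infty$ and is Lipschitz near $\partial B$. Let $w$ be a compactly supported Lipschitz extension of $u|_{\partial B}$. Then $(u,e,p)\in\mathcal A(w)$.

It remains to prove minimality. Let $(u',e',p')\in\mathcal A(w)$, with $u'-w$ and $p'$ smooth and compactly supported in $B$. We have $H(p')\ge\sigma:p'$ and $Q(e')=Q(e)+\sigma:(e'-e)+Q(e'-e)$. By \eqref{flow},
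$$
\mathcal G(e',p')\ge\mathcal G(e,p)+\int_BQ(e'-e)\,dx+\int_B\sigma:E(u'-u)\,dx.
$$
The last integral vanishes, because $u'-u\in W^{1,2}_0(B;\R^3)$ and $\Div\sigma=0$. By (D) the inequality
$$
\mathcal G(e',p')\ge\mathcal G(e,p)+\int_BQ(e'-e)\,dx
$$
extends to all of $\mathcal A(w)$. Thus $(u,e,p)$ is a minimiser, and every minimiser has elastic strain $e$.
\end{proof}

Every minimising displacement has divergence $\tr e=P/\kappa_0$. Hence none of them is Lipschitz near the origin.

\begin{remark}\label{rem:K}
The flat parts of the Tresca surface play no role. By \eqref{v}, for large $\Lambda$ the two eigenvalues of $p$ on $n^\perp$ are negative, with ratio between $1/20$ and $20$. Let $K$ be any isotropic compact convex neighbourhood of $0$ in $\MD$ which contains $(\ez\otimes\ez)_D$ and has $\mathrm{diag}(-1,-20,21)$ as an outer normal at that point. By isotropy and by convexity of the normal cone, \eqref{flow} still holds, and so does Theorem~\ref{thm:main}. This applies to the strictly convex sets
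$$
\big\{\tau\in\MD:\ (1-\theta)(\tau_{\max}-\tau_{\min})+\theta\sqrt{3/2}\,|\tau|\le1\big\},\qquad0<\theta\le\tfrac2{21}.
$$
\end{remark}

We end by showing that the singular stress attracts an evolution that starts from rest. We return to the Tresca set, and let
$$
\Sigma:=\{\tau\in L^2(\Omega;\Ms):\ \Div\tau=0,\ \tau_D\in K\text{ a.e.}\}.
$$
Consider the Prandtl--Reuss evolution with no applied forces and with boundary displacement $tv$ at time $t\ge0$. Its stress $\hat\sigma$ is locally absolutely continuous in $L^2$, takes values in $\Sigma$, and satisfies
\begin{equation}\label{PR}
\int_\Omega\big(\mathbb C^{-1}\partial_t\hat\sigma(t)-Ev\big):(\tau-\hat\sigma(t))\,dx\ge0\qquad\text{for every }\tau\in\Sigma
\end{equation}
for almost every $t$, see \cite{Su,DMDSM}.

\begin{theorem}\label{thm:evol}
Let $\sigma$ and the Lipschitz field $v$ be those constructed in the proof of Theorem~\ref{thm:main}, rescaled to the unit ball $\Omega$. Let $\hat\sigma$ solve \eqref{PR} with $\hat\sigma(0)=0$. Then there exist $c_0\in\R$ and $M,\gamma>0$ such that
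$$
\|\hat\sigma(t)-\sigma-c_0I\|_{L^2}\le M\exp(-2\gamma t)\qquad\text{for every }t\ge0.
$$
Moreover, the average of $\frac13\tr\hat\sigma(t)$ over $\{|x|<\exp(-\gamma t)\}$ equals $\e\log t+O(1)$ as $t\to\infty$.
\end{theorem}

\begin{proof}
Choose $c_0$ so that $\tr(\sigma+c_0I)$ has zero mean, and set $\chi(t):=\hat\sigma(t)-\sigma-c_0I$. Taking $\tau=\hat\sigma(t)\pm I$ in \eqref{PR} and using $\Div v=0$, we see that $\tr\chi(t)$ has zero mean for every $t$. By Bogovskii's theorem \cite{Bo} there is $\phi\in W^{1,2}_0(\Omega;\R^3)$ with $\Div\phi=\tr\chi$ and $\|D\phi\|_{L^2}\le C\|\tr\chi\|_{L^2}$. Testing $\Div\chi=0$ with $\phi$, we get
\begin{equation}\label{bog}
\|\chi\|_{L^2}\le C\|\chi_D\|_{L^2}.
\end{equation}

For $\tau\in K$ we have $3|\tau|^2\le2(\tau_{\max}-\tau_{\min})^2\le2=3|\sigma_D|^2$. By \eqref{v}, $Ev-\frac3{11}\sigma_D\in\mathcal N(n)$. Hence \eqref{normal} gives
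$$
Ev:(\sigma_D-\tau)\ge\tfrac3{11}\,\sigma_D:(\sigma_D-\tau)\ge\tfrac3{22}|\sigma_D-\tau|^2\qquad\text{for every }\tau\in K.
$$
Testing \eqref{PR} with $\sigma+c_0I$, we therefore obtain
$$
\frac12\frac d{dt}\int_\Omega\mathbb C^{-1}\chi:\chi\,dx\le\int_\Omega Ev:\chi\,dx\le-\frac3{22}\int_\Omega|\chi_D|^2\,dx.
$$
The exponential decay follows from \eqref{bog} and Gronwall's inequality. By H\"older's inequality, the average of $|\chi(t)|$ over $\{|x|<\exp(-\gamma t)\}$ tends to zero. The last assertion now follows from Theorem~\ref{thm:main}(ii).
\end{proof}

\end{document}
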